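\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\PP}{\mathbb P}
\newcommand{\MM}{\mathbb M}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\newcommand{\col}[2]{\multiput(#1,0)(0,1){#2}{\framebox(1,1){}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{condition}{Condition}
\renewcommand{\thecondition}{\Alph{condition}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{case}{Case}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
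\newtheorem{remarks}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Incidence between strata on a quantum plane]{On incidence between strata of the Hilbert scheme of points on a quantum plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hilbert scheme of $n$ points on a quantum projective plane is stratified by Hilbert functions, and the strata have the same labels and dimensions as on $\PP^2$. De Naeghel and Van den Bergh solved the incidence problem for neighbouring strata on $\PP^2$, as a first step towards the non-commutative case.

We give a necessary and sufficient module theoretic condition for the incidence of two arbitrary strata on an arbitrary quantum plane. For Sklyanin planes we derive from it a numerical criterion for a large class of pairs of strata. It follows that the theorem of De Naeghel and Van den Bergh holds on every Sklyanin plane. The incidence relation as a whole, however, is not preserved under non-commutative deformation: it changes for $n=37$ and for all $n\ge 50$.
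\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Throughout, $k$ is algebraically closed of characteristic zero and $A$ is a three dimensional Koszul Artin--Schelter regular algebra, with quantum plane $\PP^2_q$. The two examples to keep in mind are $k[x,y,z]$ and the \emph{Sklyanin algebras}, which have relations
\[
c_1yz+c_2zy+c_3x^2,\qquad c_1zx+c_2xz+c_3y^2,\qquad c_1xy+c_2yx+c_3z^2 .
\]
For the latter we always assume that the zero locus of the relations in $\PP^2\times\PP^2$ is the graph of a translation $\sigma$ of a smooth cubic $E$, with $\sigma^3\ne 1$. This is the generic situation \cite{ATV1}.

Nevins and Stafford \cite{NS} constructed a projective scheme $\Hilb_n(\PP^2_q)$. Its points are the torsion free graded right $A$-modules $I$ of projective dimension one whose \emph{Hilbert function}
\[
\varphi_I(m)=\dim A_m-\dim I_m
\]
equals $n$ for $m\gg0$. For $A=k[x,y,z]$ this is the usual Hilbert scheme of $n$ points.

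By \cite{DV1} the possible Hilbert functions $\varphi$ do not depend on $A$. They are those for which $s_m=\varphi(m)-\varphi(m-1)$ is a \emph{Castelnuovo function}: the sequence $s_0,s_1,\dots$ starts as $1,2,\dots,r$, is non-increasing from there on, and has sum $n$. We picture $s=s_\varphi$ as a diagram with $s_m$ squares in column $m$, and we identify functions with their generating series in $t$. We write $\varphi\le\psi$ if $\varphi(m)\le\psi(m)$ for all $m$.

The modules with Hilbert function $\varphi$ form a smooth connected locally closed subvariety $H_\varphi$, whose dimension is again independent of $A$ \cite{DV1}. The \emph{incidence problem} asks when $H_\varphi\subset\overline{H_\psi}$. The inequality $\varphi\le\psi$ is necessary but not sufficient.

On $\PP^2$ this problem goes back to the Brill--Noether theory of Brun and Hirschowitz \cite{BH}. A pair $\varphi<\psi$ has \emph{length zero} if no Hilbert function lies strictly in between. Guerimand \cite{Gu} found two numerical conditions, the dimension and tangent conditions, and showed that they characterize incidence for most pairs of length zero. De Naeghel and Van den Bergh \cite{DV2} proved this for all of them. Their stated motivation was the same problem on $\PP^2_q$, of which we know no published treatment.

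Our first result applies to every pair of strata on every quantum plane. Let $T$ be a finite dimensional graded $A$-module with a nilpotent endomorphism $\theta$ of degree zero, and put $F=\ker\theta$ and $F'=\coker\theta$. The exact sequence
\[
0\to F\to T\xrightarrow{\ \theta\ }T\to F'\to0
\]
defines a class $[T,\theta]\in\Ext^2_A(F',F)$. For $I\in\Hilb_n(\PP^2_q)$ we have
\[
\Ext^2_A(F',I)=\Hom_A(F',H^2_\mm(I)),\qquad \mm=A_{\ge1},
\]
and we call an element of this space \emph{injective} if it is so as a map to $H^2_\mm(I)$.

\begin{theorem}\label{criterion}
A point $I\in H_\varphi$ lies in $\overline{H_\psi}$ if and only if there exist a pair $(T,\theta)$ for which $F$ has Hilbert series $\psi-\varphi$, a surjection $\rho:I\to F$, and an injective $\iota\in\Ext^2_A(F',I)$, such that
\[
\rho\circ\iota=[T,\theta].
\]
\end{theorem}

On a Sklyanin plane we make this explicit when $s_\psi$ arises from $s=s_\varphi$ by moving a single square over an arbitrary distance:
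\begin{equation}\label{move}
s_\psi=s+t^u-t^{v+1},\qquad\text{that is,}\qquad \psi-\varphi=t^u+\dots+t^v .
\end{equation}
Let $d_i=s_{i-1}-s_i$ be the height of the $i$th downward step of the diagram, and put
\[
\xi=\min_{u\le i\le v}d_i-d_{u-1},\qquad \eta=\min_{u+2\le i\le v+2}d_i-d_{v+3}.
\]
A \emph{ridge} of the move is an index $j$ with $u<j\le v$ such that $d_{j-1}<d_j$ and at least one of the inequalities $d_j>d_{j+1}$, $d_{j+1}>d_{j+2}$ holds.

\begin{theorem}\label{square}
Let $A$ be a Sklyanin algebra and assume \eqref{move} with $v\ge u+2$. If
\begin{equation}\label{numerical}
d_u>d_{u-1},\qquad d_{v+2}>d_{v+3},\qquad \xi\ge0,\qquad\eta\ge0,\qquad \xi+\eta>0,
\end{equation}
then $H_\varphi\subset\overline{H_\psi}$. If the move has no ridge, the converse holds as well.
\end{theorem}

Since the strata have the same labels and dimensions on all planes, one may expect them to have the same incidences. This is true for nearby strata and false in general.

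\begin{theorem}\label{comparison}\leavevmode
\begin{enumerate}
\item Suppose that $(\varphi,\psi)$ has length zero, or that $\psi-\varphi$ is supported in two consecutive degrees. Then $H_\varphi\subset\overline{H_\psi}$ holds on a Sklyanin plane if and only if it holds on $\PP^2$. In particular, the criterion of \cite{DV2} is valid on every Sklyanin plane.
\item For $n=37$ and for every $n\ge50$ there is a pair, with $\psi-\varphi$ supported in three consecutive degrees, such that $H_\varphi\subset\overline{H_\psi}$ holds on $\PP^2$ and on no Sklyanin plane.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex37}
For $n=37$ the pair is the following one, with $u=6$ and $v=8$.
\begin{center}
\unitlength 3.6mm
\begin{picture}(27,9)(0,-2.2)
\col{0}{1}\col{1}{2}\col{2}{3}\col{3}{4}\col{4}{5}\col{5}{6}
\col{6}{5}\col{7}{4}\col{8}{3}\col{9}{3}\col{10}{1}
\put(9.5,2.5){\makebox(0,0){$\bullet$}}
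\put(5.5,-1.2){\makebox(0,0){\small$s_\varphi=1,2,3,4,5,6,5,4,3,3,1$}}
\col{16}{1}\col{17}{2}\col{18}{3}\col{19}{4}\col{20}{5}\col{21}{6}
\col{22}{6}\col{23}{4}\col{24}{3}\col{25}{2}\col{26}{1}
\put(22.5,5.5){\makebox(0,0){$\bullet$}}
\put(21.5,-1.2){\makebox(0,0){\small$s_\psi=1,2,3,4,5,6,6,4,3,2,1$}}
\end{picture}
\end{center}
\end{example}

Thus no criterion in terms of the two diagrams alone can solve the incidence problem on all planes at once. The answer to the Brill--Noether problem changes too.

\begin{corollary}\label{BN}
Let $n=73$, let $W=\{I\mid\dim I_{12}\ge20\}$, and let
\[
s_\varphi=1,2,\dots,9,8,7,6,5,2 .
\]
Then $\overline{H_\varphi}$ is an irreducible component of $W$ on every Sklyanin plane, but not on $\PP^2$.
\end{corollary}

\begin{remark}
Theorem \ref{criterion} is not numerical, and we do not obtain a numerical criterion for arbitrary pairs. Nor do we know whether every incidence on a Sklyanin plane also holds on $\PP^2$.
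\end{remark}

Theorem \ref{criterion} is modelled on the description of degenerations of modules by Riedtmann and Zwara \cite{Ri,Zw}. Its proof adapts the way in which Hartshorne, Martin-Deschamps and Perrin build families of space curves from triads \cite{HMP}. The use of truncated point modules, and the linear equations attached to them, come from \cite{DV2}. The degenerations constructed there correspond to the case $\theta=0$.

\section{Outline of the proofs}

Modules are graded right modules, and $\Hom$ and $\Ext$ are taken in degree zero. We write $\pi$ for the quotient functor to $\operatorname{Tails}A$ and $\omega$ for its right adjoint. We use the following standard facts \cite{AZ,Jo}. There is an exact sequence
\[
0\to H^0_\mm(X)\to X\to\omega\pi X\to H^1_\mm(X)\to0 .
\]
A finitely generated module $X$ has projective dimension at most one if and only if $H^i_\mm(X)=0$ for $i\le1$. It is free if and only if $H^i_\mm(X)=0$ for $i\le2$.

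\subsection{Generic Betti numbers}\label{betti}

The generic Betti numbers of $\varphi$ are the non-negative integers $a_i,b_i$ $(i\ge1)$ determined by
\begin{equation}\label{ab}
a_i-b_i=d_i-d_{i-1},\qquad a_ib_i=0 .
\end{equation}
Let $\MM$ be the vector space of all maps
\[
M:\bigoplus_i A(-i)^{b_i}\to\bigoplus_iA(-i)^{a_i}.
\]
The injective maps with torsion free cokernel form a dense open subset of $\MM$, and $M\mapsto\coker M$ is a dominant morphism from this subset to $H_\varphi$ \cite[Theorem C and \S6]{DV1}. A \emph{generic} $I\in H_\varphi$ is the cokernel of a generic $M$.

Each row $r$ and each column $c$ of $M$ has a degree, written $|r|$ and $|c|$. The entry $M_{rc}$ lies in $A_{|c|-|r|}$ and vanishes unless $|r|<|c|$. We write $M[i,j]$ for the submatrix formed by the rows and columns with degree in $[i,j]$. By \eqref{ab},
\begin{equation}\label{size}
\#\{\text{rows of }M[i,j]\}-\#\{\text{columns of }M[i,j]\}=d_j-d_{i-1}.
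\end{equation}

\subsection{Three sets of conditions}

Fix $\varphi$, $\psi$ and $I\in H_\varphi$.

\begin{condition}
$I\in\overline{H_\psi}$.
\end{condition}

\begin{condition}
There exist $T,\theta,\rho,\iota$ as in Theorem \ref{criterion}.
\end{condition}

The third condition concerns a move \eqref{move} with $v\ge u+2$. It is a restatement of \eqref{numerical}.

\begin{condition}
$a_u\ne0$, $b_{v+3}\ne0$ and $\max(1-\xi,0)+\max(1-\eta,0)\le1$.
\end{condition}

In \S\ref{AB} we prove $A\Leftrightarrow B$ for every $I$ and every algebra. A one-parameter family yields $T$ as the torsion in its first cohomology. Conversely, a family can be rebuilt from a second syzygy of $T$.

In \S\ref{BC} and \S\ref{CB} we take a Sklyanin algebra and a generic $I$. We prove $B\Rightarrow C$ for moves without a ridge, and $C\Rightarrow B$ for all moves. In the absence of ridges, $T$ is attached to a single point of $E$. The two summands in Condition C count the conditions that $\rho$ and $\iota$ impose on this point, and the bound $1$ is the dimension of $E$. Together these implications give Theorem \ref{square}.

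On $\PP^2$ the point may lie anywhere in the plane. In \S\ref{compare} we use this extra freedom to prove Theorem \ref{comparison} and Corollary \ref{BN}.

\section{The equivalence $A\Leftrightarrow B$}\label{AB}

Put $R=k[[\theta]]$, $K=k((\theta))$ and $A_R=A\otimes R$, with $\theta$ in degree zero. This ring is noetherian. By \cite{NS}, an $R$-point of $\Hilb_n(\PP^2_q)$ is an $R$-flat noetherian object $\cI$ of $\operatorname{Tails}A_R$ whose geometric fibres are torsion free with the prescribed Hilbert polynomial. The cohomology groups of each $\cI(l)$ are finitely generated $R$-modules, and they commute with the base change to $K$. Condition A says that there is an $R$-point with special fibre $\pi I$ and generic fibre in $H_\psi$.

\subsection{The second syzygy of $T$}

A pair $(T,\theta)$ is the same as an $A_R$-module of finite length. Choose an exact sequence
\begin{equation}\label{syzygy}
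0\to\cN\to\cG_1\to\cG_0\to T\to0
\end{equation}
with $\cG_0,\cG_1$ finitely generated and free over $A_R$. Let $N,G_1,G_0$ be the reductions of $\cN,\cG_1,\cG_0$ modulo $\theta$. Define $Z$ by the exact sequence
\begin{equation}\label{Z}
0\to Z\to G_1\to G_0\to F'\to0 .
\end{equation}

\begin{lemma}\label{syz}\leavevmode
\begin{enumerate}
\item $\cN$ is flat over $R$, and $\cN\otimes_RK$ is free over $A\otimes K$.
\item $H^i_\mm(\cN)=H^i_\mm(Z)=0$ for $i\le1$, while $H^2_\mm(\cN)=T$ and $H^2_\mm(Z)=F'$.
\item There is an exact sequence $0\to N\to Z\xrightarrow{q}F\to0$ such that the pushout of \eqref{Z} along $q$ has class $[T,\theta]$. In particular $Z=\omega\pi N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Submodules of free modules are $R$-flat. Since $T\otimes_RK=0$, the sequence \eqref{syzygy} splits over $K$. This proves (1), and (2) follows from the long exact sequences of local cohomology.

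Let $B$ be the reduction modulo $\theta$ of the image of $\cG_1\to\cG_0$. That image is flat, so $B=G_1/N$. The complexes $B\to G_0$ and $T\xrightarrow{\theta}T$ both compute $T\otimes^{L}_Rk$. Hence $Z/N=\ker(B\to G_0)$ is isomorphic to $F$, and we may choose the isomorphism so that $0\to F\to B\to G_0\to F'\to0$ has class $[T,\theta]$. This sequence is the pushout of \eqref{Z}.
\end{proof}

\subsection{From a family to $(T,\theta)$}

Assume Condition A. Let $\cI$ be a family as above and put $\cJ=\omega\cI$. Each $\cJ_l$ is a free $R$-module of rank $\dim A_l-\psi(l)$. So $J=\cJ/\theta\cJ$ is a submodule of $I$, and $I/J=H^1_\mm(J)$ has Hilbert series $\psi-\varphi$.

We have $H^i_\mm(\cJ)=0$ for $i\le1$. Put $\cH=H^2_\mm(\cJ)=\bigoplus_lH^1(\cI(l))$. There is an exact sequence
\[
0\to I/J\to\cH\xrightarrow{\ \theta\ }\cH\to H^2_\mm(J)=H^2_\mm(I).
\]
Let $T$ be the $R$-torsion submodule of $\cH$. Then $F=I/J$. Each $T_l$ has finite length, and it vanishes if $F_l$ does, so $T$ is finite dimensional. Since $\cH/T$ is flat, the composite
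\begin{equation}\label{inj}
F'=T/\theta T\to\cH/\theta\cH\to H^2_\mm(I)
\end{equation}
is injective.

As $\cH$ is the lowest cohomology of $R\Gamma_\mm\cJ$, we have morphisms
\[
T[-2]\to\cH[-2]\to R\Gamma_\mm\cJ\to\cJ .
\]
Represent their composite by a map $\tilde\alpha:\cN\to\cJ$. Then $H^2_\mm(\tilde\alpha)$ is the inclusion $T\subset\cH$. Reducing modulo $\theta$ and applying $\omega\pi$ gives a map $\alpha:Z\to I$.

Now compare the long exact sequences for multiplication by $\theta$ on $\cN$ and on $\cJ$. They show that $\alpha$ induces an isomorphism from $Z/N=H^1_\mm(N)$ to $I/J$. They also give an injection $F'\to H^2_\mm(N)=H^2_\mm(Z)$, which is bijective by Lemma \ref{syz}(2), and whose composite with $H^2_\mm(\alpha)$ is \eqref{inj}. So the class $\iota\in\Ext^2_A(F',I)$ represented by $\alpha$ is injective.

Let $\rho$ be the composite $I\to I/J\cong Z/N\xrightarrow{q}F$. Then $\rho\alpha=q$, and $\rho\circ\iota=[T,\theta]$ by Lemma \ref{syz}(3). Thus Condition B holds.

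\subsection{From $(T,\theta)$ to a family}

Assume Condition B, and represent $\iota$ by a map $\alpha:Z\to I$. By Lemma \ref{syz}(3), $\rho\alpha-q$ extends to a map $G_1\to F$, which lifts to a map $G_1\to I$. After subtracting this lift from $\alpha$ we may assume that $\rho\alpha=q$.

Put $J=\ker\rho$, and choose a finitely generated free module $L$ surjecting onto $J$. We obtain exact sequences with the same kernel:
\[
0\to Q\to Z\oplus L\to I\to0,\qquad 0\to Q\to N\oplus L\to J\to0 .
\]
By the first one, $H^i_\mm(Q)=0$ for $i\le1$, and $H^2_\mm(Q)$ is the kernel of $H^2_\mm(\alpha):F'\to H^2_\mm(I)$. This kernel vanishes because $\iota$ is injective. Hence $Q$ is free.

The map $Q\to N\oplus L$ therefore lifts to a map
\[
Q\otimes R\to\cN\oplus(L\otimes R).
\]
In each degree this is a map of finite free $R$-modules which is injective modulo $\theta$. So it is injective, and its cokernel $\cJ$ is $R$-flat with special fibre $J$. By Lemma \ref{syz}(1), $\cJ\otimes_RK$ has projective dimension at most one. Its Hilbert function is that of $J$, namely $\psi$.

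It remains to see that the geometric generic fibre is torsion free. A non-zero submodule of rank zero would be defined over a finite extension of $K$, with valuation ring $R'$ say. Intersecting it with $\cJ\otimes_RR'$ and reducing would give a submodule of $J$ with the same Hilbert series. This is impossible, since $J\subset I$.

So $\pi\cJ$ is an $R$-point of $\Hilb_n(\PP^2_q)$ with special fibre $\pi J=\pi I$ and generic fibre in $H_\psi$. This completes the proof of Theorem \ref{criterion}.

\section{The implication $B\Rightarrow C$}\label{BC}

From now on $A$ is a Sklyanin algebra or $k[x,y,z]$. In the commutative case, which is allowed in \S\ref{equations}, \S\ref{obstruction} and \S\ref{compare}, we put $E=\PP^2$ and $\sigma=1$.

These algebras have trivial Nakayama automorphism, so $H^3_\mm(A)\cong A^*(3)$ as bimodules (see \cite{VdB}). For finite dimensional modules, Serre duality reads
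\begin{equation}\label{serre}
\Ext^2_A(X,Y)\cong\Ext^1_A(Y,X(-3))^* .
\end{equation}

\subsection{Equations for $\rho$ and $\iota$}\label{equations}

\begin{lemma}\label{maps}
Let $I=\coker M$ and let $X$ be finite dimensional.
\begin{enumerate}
\item Maps $I\to X$ correspond to families $\lambda_r\in X_{|r|}$ with $\sum_r\lambda_rM_{rc}=0$ for all $c$. Such a map is surjective if and only if the $\lambda_r$ generate $X$.
\item Maps $X\to H^2_\mm(I)$ correspond to families $\delta_c\in(X_{|c|-3})^*$ with $\sum_cM_{rc}\delta_c=0$ in the left module $X^*$ for all $r$. Such a map is injective if and only if the $\delta_c$ generate $X^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. For (2), use $H^2_\mm(I)=\ker H^3_\mm(M)$ and $\Hom_A(X,A^*(3-j))=(X_{j-3})^*$. The kernel of the map given by $(\delta_c)$ is the subspace of $X$ annihilated by $\sum_cA\delta_c$.
\end{proof}

For $p\in E$ and $l\in\mathbb Z$ put $p_l=\sigma^{l-u}(p)$, and represent $p_l$ by a linear form on $A_1$. Let $N_p[i,j]$ be the \emph{truncated point module} with basis $e_i,\dots,e_j$, where $\deg e_l=l$ and
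\[
e_lw=p_l(w)e_{l+1}\qquad(w\in A_1,\ i\le l<j).
\]
For $w\in A_m$ put $w\langle l\rangle=w(p_l,\dots,p_{l+m-1})\in k$, so that $e_lw=w\langle l\rangle e_{l+m}$ whenever $l+m\le j$.

A \emph{ladder matrix} is a scalar matrix $X$ with the same rows and columns as $M$, such that $X_{rc}=0$ unless $|r|<|c|$. Evaluating $M$ gives two of them:
\[
M^p=\bigl(M_{rc}\langle|r|\rangle\bigr),\qquad M_p=\bigl(M_{rc}\langle|r|-3\rangle\bigr).
\]
We say that a ladder matrix $X$ satisfies
\begin{itemize}
\item $\mathsf L(i,j)$ if $\lambda X[i,j]=0$ for some row vector $\lambda$ with a non-zero coordinate of degree $i$;
\item $\mathsf R(i,j)$ if $X[i,j]\delta=0$ for some column vector $\delta$ with a non-zero coordinate of degree $j$.
\end{itemize}
For $i\le l\le j$, the ladder shape shows that $\mathsf L(i,j)$ implies $\mathsf L(i,l)$, and that $\mathsf R(i,j)$ implies $\mathsf R(l,j)$. Lemma \ref{maps} now gives
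\begin{equation}\label{LR}
\begin{aligned}
I\text{ surjects onto }N_p[i,j]&\iff M^p\text{ satisfies }\mathsf L(i,j),\\
N_p[i,j]\text{ embeds in }H^2_\mm(I)&\iff M_p\text{ satisfies }\mathsf R(i+3,j+3).
\end{aligned}
\end{equation}

\subsection{Counting conditions}

\begin{lemma}\label{independent}
Let $A$ be a Sklyanin algebra and fix $p\in E$. The linear map $M\mapsto(M^p,M_p)$ from $\MM$ to the space of pairs of ladder matrices is surjective.
\end{lemma}

\begin{proof}
The translation $\sigma^3$ has no fixed points, so $p_l\ne p_{l-3}$. For $m\ge1$ there is therefore a product $w$ of $m$ linear forms for which $w\langle l\rangle$ vanishes and $w\langle l-3\rangle$ does not, and another for which the reverse holds. Apply this to each entry of $M$.
\end{proof}

\begin{lemma}\label{codim}
In the space of ladder matrices, $\mathsf L(i,j)$ defines a locus of codimension at least $1+d_{i-1}-d_j$, and $\mathsf R(i,j)$ a locus of codimension at least $1+d_j-d_{i-1}$.
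\end{lemma}

\begin{proof}
If $\mathsf L(i,j)$ can hold at all then $a_i\ne0$, so $b_i=0$. For a fixed $\lambda$ with a non-zero coordinate of degree $i$, each column of $X[i,j]$ then imposes one linear condition on $X$, and these conditions are independent. The vector $\lambda$ varies in a projective space of dimension one less than the number of rows. Now use \eqref{size}. The second statement follows by transposing.
\end{proof}

\subsection{The structure of $T$}

Let $A$ be a Sklyanin algebra. Assume \eqref{move} with $v\ge u+2$, and assume that Condition B holds for $I=\coker M$. In terms of Betti numbers, a ridge is an index $j$ with $u<j\le v$, $a_j\ne0$ and $b_{j+1}+b_{j+2}\ne0$.

\begin{proposition}\label{structure}
Suppose that the move has no ridge. Then there are a point $p\in E$ and two partitions of $[u,v]$ into intervals such that
\[
F\cong\bigoplus_\nu N_p[i_\nu,j_\nu],\qquad F'\cong\bigoplus_\mu N_p[i'_\mu,j'_\mu].
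\]
\end{proposition}

\begin{proof}
The module $T$ lives in degrees $u,\dots,v$. In these degrees $\dim F_i=1$, so $T_i=Rf_i\cong R/\theta^{\ell_i}$ with $\ell_i\ge1$. For $u\le i<v$, call $i$ \emph{full} if $F'_iA_1\ne0$ and \emph{faithful} if $F_iA_1\ne0$.

If $i$ is not faithful then $F$ has a minimal generator in degree $i+1$, so $a_{i+1}\ne0$. If $i$ is not full then $F'_i$ lies in the socle of $F'$, so $b_{i+3}\ne0$ by Lemma \ref{maps}(2). Since neither $i+1$ nor $i+2$ is a ridge, we find:
\begin{enumerate}
\item[(a)] each $i$ is full or faithful;
\item[(b)] if $i+1<v$, then $i$ is full or $i+1$ is faithful.
\end{enumerate}
By (a) we have $T_iA_1\ne0$. So we can write
\[
f_iw=\theta^{n_i}\gamma_i(w)f_{i+1}\qquad(w\in A_1),
\]
where $n_i<\ell_{i+1}$ and the $k$-linear map $\gamma_i:A_1\to R$ has non-zero reduction $p_i$ modulo $\theta$. As $\theta^{\ell_i}f_i=0$, we have $n_i\ge\ell_{i+1}-\ell_i$. Equality holds if and only if $i$ is faithful, and $n_i=0$ if and only if $i$ is full.

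In either case of (b) it follows that $n_i+n_{i+1}<\ell_{i+2}$. Applying the quadratic relations of $A$ to $f_i$ then shows that they vanish at $(p_i,p_{i+1})$. Since $v\ge u+2$, all the $p_i$ lie on $E$, and $p_{i+1}=\sigma(p_i)$.

Finally, $F$ has the basis $\theta^{\ell_i-1}f_i$. In this basis $A_1$ acts in degree $i$ through $p_i$ if $i$ is faithful, and by zero otherwise. The same holds for $F'$, with the classes of the $f_i$ as basis and with ``full'' in place of ``faithful''.
\end{proof}

\subsection{End of the proof}

Keep these assumptions, and suppose that there is no ridge. The modules $F$ and $F'$ both have Hilbert series $t^u+\dots+t^v$. By Lemma \ref{maps} this forces $a_u\ne0$ and $b_{v+3}\ne0$.

By Proposition \ref{structure} and \eqref{LR}, $M^p$ satisfies $\mathsf L(i_\nu,j_\nu)$ for all $\nu$. Choose $l\in[u,v]$ with $d_l-d_{u-1}=\xi$. For those $\nu$ with $i_\nu\le l$ put $l_\nu=\min(j_\nu,l)$. Then $M^p$ satisfies the conditions $\mathsf L(i_\nu,l_\nu)$, and these involve disjoint sets of entries. By Lemma \ref{codim} they have total codimension at least
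\[
\sum_{i_\nu\le l}(1+d_{i_\nu-1}-d_{l_\nu})\ge1+d_{u-1}-d_l=1-\xi .
\]

Similarly, choose $l'\in[u+2,v+2]$ with $d_{l'}-d_{v+3}=\eta$. The matrix $M_p$ satisfies all the conditions $\mathsf R(i'_\mu+3,j'_\mu+3)$. Restricting them to the degrees greater than $l'$ gives conditions of total codimension at least $1+d_{v+3}-d_{l'}=1-\eta$.

By Lemma \ref{independent}, for fixed $p$ and fixed partitions, $M$ is thus confined to a subset of $\MM$ of codimension at least
\[
\max(1-\xi,0)+\max(1-\eta,0).
\]
There are finitely many partitions, and $p$ varies on a curve. So if Condition B holds for generic $M$, this number is at most $1$. This is Condition C.

\section{The implication $C\Rightarrow B$}\label{CB}

We will take $T=N_p[u,v]$ and $\theta=0$, so that $F=F'=T$ and $[T,\theta]=0$.

\subsection{The obstruction space}\label{obstruction}

\begin{lemma}\label{ext}
Let $T=N_p[u,v]$ with $v\ge u+2$. Then $\Ext^2_A(T,T)$ vanishes if $A$ is a Sklyanin algebra, and has dimension at most one if $A=k[x,y,z]$.
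\end{lemma}

\begin{proof}
Write $T=P/P_{>v}$, where $P=N_p[u,\infty]$ is a shifted point module. It has one generator, in degree $u$, and its relations lie in degree $u+1$ \cite{ATV2}. Since $T(-3)_{u+1}=0$, we have $\Ext^1_A(P,T(-3))=0$. Hence $\Ext^1_A(T,T(-3))$ is a quotient of $\Hom_A(P_{>v},T(-3))$.

A map $P_{>v}\to T(-3)$ sends the generator $e_{v+1}$ to a multiple of $e_{v-2}$, so the latter space has dimension at most one. If it is non-zero, comparing annihilators in $A_1$ gives $p_{v+1}=p_{v-2}$. This is impossible for a Sklyanin algebra. Now apply \eqref{serre}.
\end{proof}

So on a Sklyanin plane the equation $\rho\circ\iota=0$ is automatic. By \eqref{LR} it suffices to find, for generic $M$, a point $p\in E$ such that
\begin{equation}\label{goal}
M^p\text{ satisfies }\mathsf L(u,v)\qquad\text{and}\qquad M_p\text{ satisfies }\mathsf R(u+3,v+3).
\end{equation}

\subsection{Generic ladder matrices}

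\begin{lemma}\label{ladder}
Let $X$ be a generic ladder matrix.
\begin{enumerate}
\item If $d_l\ge d_{i-1}$ for all $l\in[i,j]$, the columns of $X[i,j]$ are linearly independent. If all these inequalities are strict, $X$ satisfies $\mathsf L(i,j)$.
\item If $d_{l-1}\ge d_j$ for all $l\in[i,j]$, the rows of $X[i,j]$ are linearly independent. If all these inequalities are strict, $X$ satisfies $\mathsf R(i,j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the rows and columns of $X[i,j]$ by degree. Suppose the $m$th column has degree $l$. Then no row has degree $l$, and by \eqref{size} there are at least $m$ rows of degree less than $l$. So the $m$th row has smaller degree than the $m$th column. The diagonal entries are therefore unconstrained, and the columns are generically independent.

If the inequalities are strict, the same argument applies after deleting one row of degree $i$. That row is then a linear combination of the others, which gives $\mathsf L(i,j)$. Part (2) follows by transposing.
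\end{proof}

\subsection{Finding the point}

Let $A$ be a Sklyanin algebra and assume Condition C.

\begin{case}
$\xi>0$ and $\eta>0$. For any fixed $p$, a generic $M$ satisfies \eqref{goal} by Lemmas \ref{independent} and \ref{ladder}.
\end{case}

\begin{case}
$\xi=0$ and $\eta>0$. Let $l$ be the least index in $[u,v]$ with $d_l=d_{u-1}$. Since $a_u\ne0$, the matrix $M[u,l]$ is square and non-empty.

Define line bundles on $E$ by $\cL_u=\mathcal O_E$ and $\cL_{i+1}=\cL_i\otimes(\sigma^{i-u})^*\mathcal O_E(1)$. As $p$ varies, the entry $M^p_{rc}$ is a section of $\cL_{|r|}^{-1}\otimes\cL_{|c|}$. So $\det M^p[u,l]$ is a section of a line bundle of degree $3(\sum|c|-\sum|r|)$, where the sums run over the columns and rows of $M[u,l]$. This degree is positive by the proof of Lemma \ref{ladder}. Hence for every $M$ there are $p\in E$ and $\lambda'\ne0$ with $\lambda'M^p[u,l]=0$.

Let $Y_i$ be the variety of those triples $(M,p,[\lambda'])$ for which the first non-zero coordinate of $\lambda'$ has degree $i$. If it is non-empty, it is a vector bundle over the irreducible variety of pairs $(p,[\lambda'])$. The count in Lemma \ref{codim} gives
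\[
\dim Y_i=\dim\MM+d_l-d_{i-1}.
\]
For $u<i\le l$ this is less than $\dim\MM$, by the choice of $l$. So $Y_u\to\MM$ is dominant.

The equations defining $Y_u$ involve only $M^p[u,l]$. By Lemma \ref{independent} they leave $M^p[l+1,v]$ and $M_p$ arbitrary. At a generic point of $Y_u$, Lemma \ref{ladder} therefore shows that $M_p$ satisfies $\mathsf R(u+3,v+3)$ and that the columns of $M^p[l+1,v]$ are independent. The second property allows us to extend $\lambda'$, by coordinates of degree greater than $l$, to a vector $\lambda$ with $\lambda M^p[u,v]=0$. Thus \eqref{goal} holds.
\end{case}

\begin{case}
$\xi>0$ and $\eta=0$. This is the transpose of Case 2. One uses the square matrix $M_p[l+1,v+3]$, where $l$ is the greatest index in $[u+2,v+2]$ with $d_l=d_{v+3}$.
\end{case}

This proves $C\Rightarrow B$, and with it Theorem \ref{square}.

\begin{remarks}
The hypothesis on ridges cannot be dropped from the converse in Theorem \ref{square}. Consider the three diagrams
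\[
1,\dots,8,7,5,5,3,1;\qquad 1,\dots,8,7,5,5,4;\qquad 1,\dots,8,7,6,5,3 .
\]
Each stratum lies in the closure of the next, by Theorem \ref{criterion} with $\theta=0$. For the first diagram $a_{11}$ and $b_{14}$ are non-zero, and we take $T=k(-11)$. For the second we have $(a_9,b_{10},a_{12},b_{13})=(1,2,3,4)$, and we take for $T$ the two dimensional cyclic module in degrees $9,10$ whose generator is killed by the two entries of $M[9,10]$. In both cases $\Ext^2_A(T,T)=0$. The composite move has $u=9$, $v=11$ and $\xi=-1$, with a ridge at $11$.
\end{remarks}

\section{Comparison with the commutative plane}\label{compare}

\subsection{Incidences which do not depend on the plane}

We prove Theorem \ref{comparison}(1).

Suppose first that $\psi-\varphi$ is supported in degrees $u$ and $u+1$. Then so is any $T$ in Condition B. Such a module is simply a linear map $T_u\otimes A_1\to T_{u+1}$, and the relations of $A$ play no role. Moreover $\Ext^2_A(F',F)=0$, because the second syzygies of $F'$ have degree at least $u+2$.

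By Lemma \ref{maps}, Condition B is therefore a condition on the matrices of linear forms $M[u,u+1]$ and $M[u+3,u+4]$. It is the same condition for a Sklyanin algebra as for $k[x,y,z]$. By Theorem \ref{criterion} and \S\ref{betti}, on either plane $H_\varphi\subset\overline{H_\psi}$ holds if and only if the pairs of matrices satisfying this condition are Zariski dense. So the two answers agree.

Now let $(\varphi,\psi)$ have length zero. Then it has the form \eqref{move}, and by the above we may assume $v\ge u+2$. By \cite[Proposition 3.1.1]{DV2},
\begin{gather*}
a_i=0\quad(u+1\le i\le v+1),\qquad b_i=0\quad(u+2\le i\le v+2),\\
a_u\le b_{u+1}+1,\qquad b_{v+3}\le a_{v+2}.
\end{gather*}
In particular there is no ridge. If $a_u$ and $b_{v+3}$ are non-zero, then $\xi=a_u-b_{u+1}\le1$ and $\eta=b_{v+3}-a_{v+2}\le0$. So our Condition C becomes
\[
a_u\ne0,\qquad b_{v+3}\ne0,\qquad a_u=b_{u+1}+1,\qquad b_{v+3}=a_{v+2}.
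\]
By \cite[\S2.2]{DV2}, this is exactly the condition for incidence on $\PP^2$. Theorem \ref{square} finishes the proof.

\subsection{Incidences which are lost}

\begin{proposition}\label{lost}
Assume \eqref{move} with $v\ge u+2$, and suppose that
\[
a_i=0\quad(u<i\le v+1),\qquad \xi\ge2,\qquad a_{v+2}=b_{v+3}+1\ge2 .
\]
Then $H_\varphi\subset\overline{H_\psi}$ holds on $\PP^2$ and on no Sklyanin plane.
\end{proposition}

\begin{proof}
There is no ridge, and $\eta\le d_{v+1}-d_{v+3}=b_{v+3}-a_{v+2}=-1$. By Theorem \ref{square} the incidence fails on every Sklyanin plane.

Now let $A=k[x,y,z]$ and $I=\coker M\in H_\varphi$. The matrix $M[v+2,v+3]$ consists of linear forms and has one more row than it has columns. It therefore drops rank at some point $p\in\PP^2$. Put $T=N_p[u,v]$.

The only rows of $M[u+3,v+3]$ are those of degree $v+2$. So $M_p$ satisfies $\mathsf R(u+3,v+3)$, and we obtain an injective $\iota\in\Ext^2_A(T,I)$. By Lemma \ref{maps} and \eqref{size},
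\[
\dim\Hom_A(I,T)\ge d_v-d_{u-1}\ge\xi\ge2 .
\]
By Lemma \ref{ext} there is thus a non-zero $\rho:I\to T$ with $\rho\circ\iota=0$. It is surjective, because all rows of $M[u,v]$ have degree $u$. Hence Condition B holds with $\theta=0$.
\end{proof}

In Example \ref{ex37} the non-zero Betti numbers of $\varphi$ are
\[
a_6=a_{10}=2,\qquad b_9=b_{11}=b_{12}=1,
\]
and $\xi=2$. So Proposition \ref{lost} applies. For $n\ge50$, replace both diagrams $s$ of that example by
\[
1+t+\dots+t^{n-38}+t\,s .
\]
This raises $u$ and $v$ by one and shifts the Betti numbers of degree at most $11$ up by one degree, so the proposition applies again. This proves Theorem \ref{comparison}(2).

\subsection{A new Brill--Noether component}

We prove Corollary \ref{BN}. Here $\varphi(12)=71$, and $W$ is the union of the strata $H_\psi$ with $\psi(12)\le71$. The non-zero Betti numbers of $\varphi$ are
\[
a_9=a_{13}=2,\qquad b_{14}=1,\qquad b_{15}=2 .
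\]
Proposition \ref{lost} applies to $\psi=\varphi+t^9+t^{10}+t^{11}$, and $H_\psi\subset W$. So on $\PP^2$ the closure of $H_\varphi$ is not a component of $W$.

Suppose that it is not a component on some Sklyanin plane either. Then $H_\varphi\subset\overline{H_\psi}$ for some $\psi>\varphi$ with $\psi(12)=71$. For $m\le8$ and for $m\ge13$, the value $\varphi(m)$ is the largest possible one. So $\psi-\varphi$ is supported in degrees $9$, $10$ and $11$.

Apply Theorem \ref{criterion} to a generic $I\in H_\varphi$. The non-zero module $F$ is generated in degree $9$. Hence $F'_9$ contains an element $e\ne0$. By Lemma \ref{maps}(2), $(F')^*$ is generated by a single $\delta\in(F'_{11})^*$, which is killed by the two entries $l_1,l_2$ of $M[13,14]$. So $F'_{10}$ and $F'_{11}$ have dimension at most one, $F'_{10}$ is killed by $l_1$ and $l_2$, and $\delta(eA_2)\ne0$.

It follows that $eA$ is a truncated point module of length three whose second point is the common zero of $l_1$ and $l_2$. That point must therefore lie on $E$. This is impossible, since $l_1$ and $l_2$ are generic.

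\begin{thebibliography}{ATV2}

\bibitem[ATV1]{ATV1} M. Artin, J. Tate and M. Van den Bergh, \emph{Some algebras associated to automorphisms of elliptic curves}, The Grothendieck Festschrift, vol.~I, Birkh\"auser, 1990, 33--85.

\bibitem[ATV2]{ATV2} M. Artin, J. Tate and M. Van den Bergh, \emph{Modules over regular algebras of dimension 3}, Invent. Math. \textbf{106} (1991), 335--388.

\bibitem[AZ]{AZ} M. Artin and J. J. Zhang, \emph{Noncommutative projective schemes}, Adv. Math. \textbf{109} (1994), 228--287.

\bibitem[BH]{BH} J. Brun and A. Hirschowitz, \emph{Le probl\`eme de Brill--Noether pour les id\'eaux de $\PP^2$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{20} (1987), 171--200.

\bibitem[DV1]{DV1} K. De Naeghel and M. Van den Bergh, \emph{Ideal classes of three dimensional Artin--Schelter regular algebras}, J. Algebra \textbf{283} (2005); arXiv:math/0503730.

\bibitem[DV2]{DV2} K. De Naeghel and M. Van den Bergh, \emph{On incidence between strata of the Hilbert scheme of points on $\PP^2$}, Math. Z. \textbf{255} (2007); arXiv:math/0503731.

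\bibitem[Gu]{Gu} F. Guerimand, \emph{Sur l'incidence des strates de Brill--Noether du sch\'ema de Hilbert des points du plan projectif}, Ph.D. thesis, Universit\'e de Nice, 2002.

\bibitem[HMP]{HMP} R. Hartshorne, M. Martin-Deschamps and D. Perrin, \emph{Triades et familles de courbes gauches}, Math. Ann. \textbf{315} (1999), 397--468.

\bibitem[Jo]{Jo} P. J{\o}rgensen, \emph{Non-commutative graded homological identities}, J. London Math. Soc. (2) \textbf{57} (1998), 336--350.

\bibitem[NS]{NS} T. A. Nevins and J. T. Stafford, \emph{Sklyanin algebras and Hilbert schemes of points}, Adv. Math. \textbf{210} (2007), 405--478.

\bibitem[Ri]{Ri} C. Riedtmann, \emph{Degenerations for representations of quivers with relations}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 275--301.

\bibitem[VdB]{VdB} M. Van den Bergh, \emph{Existence theorems for dualizing complexes over non-commutative graded and filtered rings}, J. Algebra \textbf{195} (1997), 662--679.

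\bibitem[Zw]{Zw} G. Zwara, \emph{Degenerations of finite-dimensional modules are given by extensions}, Compositio Math. \textbf{121} (2000), 205--218.

\end{thebibliography}

\end{document}
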